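\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\mlt}{mlt}
\DeclareMathOperator{\gcr}{gcr}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{Trace}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}

\title{Maximum likelihood thresholds of random graphs\\ via global rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum likelihood threshold (MLT) of a graph is at most its generic completion rank. Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran bounded it from below using globally rigid subgraphs, and conjectured that the two bounds meet, with high probability, for the random graph $G(n,c/n)$. We prove this for $G(n,p)$ with an arbitrary edge probability $p=p(n)$, critical values included, and show that the common value is given by Maxwell's edge count. We also prove their structural conjecture, that the redundant subgraph is globally rigid, for every $p$.

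For $p\ge C\log n/n$ we show that, with high probability, the number of edges alone determines the dimensions in which $G(n,p)$ is rigid or globally rigid. This is an exact form of a conjecture of Krivelevich, Lew and Michaeli.
\end{abstract}

\section{Introduction}

A Gaussian graphical model can often be fitted with far fewer observations than it has variables. How many are needed depends on the underlying graph, and no efficient way of computing this number is known. The question of this paper is: \emph{how many observations does a typical graph of a given density need?}

Let $G$ be a graph with $n$ vertices and $e(G)$ edges. Its Gaussian graphical model consists of the centered normal distributions on $\RR^n$ whose inverse covariance matrix vanishes at the non-edges of $G$.

\begin{defn}
The \emph{maximum likelihood threshold} $\mlt(G)$ is the least sample size at which the maximum likelihood estimate in this model exists almost surely.
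\end{defn}

\subsection{Existing bounds on the MLT}

The best general bounds come from rigidity theory. A \emph{framework} $(G,x)$ places each vertex $v$ at a point $x(v)\in\RR^d$. It is \emph{generic} if its coordinates are algebraically independent over $\QQ$, and two frameworks are \emph{equivalent} if they have the same edge lengths. The graph is \emph{globally $d$-rigid} if every framework in $\RR^d$ equivalent to a generic one is congruent to it, and \emph{$d$-rigid} if this holds locally. It is \emph{$d$-independent} if the differentials of its edge lengths are linearly independent at a generic framework. The $d$-independent graphs are the independent sets of a matroid.

\begin{defn}
The \emph{generic completion rank} $\gcr(G)$ is $d+1$, where $d\ge0$ is the least dimension in which $G$ is $d$-independent. The \emph{Maxwell number} $\mx(G)$ is $d+1$, where $d\ge0$ is least such that every subgraph with $k\ge d+1$ vertices has at most $dk-\binom{d+1}2$ edges. The \emph{$d$-redundant subgraph} of $G$ consists of the edges that lie in circuits of the matroid, together with their ends.
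\end{defn}

Maxwell's classical count says that $\mx(G)\le\gcr(G)$.

\begin{thm}[\cite{Uhl,GS}]\label{thm:upper}
Every graph satisfies $\mlt(G)\le\gcr(G)$.
\end{thm}

Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran characterized the MLT by positive semidefinite equilibrium stresses, and deduced the following.

\begin{thm}[{\cite[Theorems 1.18 and 1.19]{MLT}}]\label{thm:lower}
If $G$ has a globally $d$-rigid subgraph with at least $d+2$ vertices, then $\mlt(G)\ge d+2$. If $\gcr(G)\le4$, then $\mlt(G)=\gcr(G)$.
\end{thm}

In general the two parameters can be far apart: $K_{m,m}$ has generic completion rank $m$ and MLT of order $\sqrt m$ \cite{BS}.

\subsection{Random graphs and rigidity}

We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''. Bernstein et al.\ made two conjectures about $G=G(n,c/n)$ for fixed $c>0$ \cite[Conjectures 2.4 and 2.5]{MLT}. The first is that $\mlt(G)=\gcr(G)$ whp. The second is that, whp, if $\gcr(G)=d+2\ge4$ then the $d$-redundant subgraph is globally $d$-rigid. The main progress since is due to Peled, who extended the planar case \cite{KMT} to all dimensions. Let $c_d^*$ be the $d$-orientability threshold, at which the $(d+1)$-core reaches average degree $2d$.

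\begin{thm}[\cite{Pel}]\label{thm:peled}
Fix $d\ge2$ and $c>0$. Whp, $G(n,c/n)$ is $d$-independent if $c<c_d^*$, and is not $d$-independent if $c>c_d^*$.
\end{thm}

This determines the generic completion rank away from the thresholds. With Theorem \ref{thm:lower}, it gives the first conjecture for $c<c_3^*\approx5.75$. For $c>c_d^*$, Peled also finds a giant clique in the matroid closure. As he points out, this does not give a rigid subgraph when $d\ge3$. Giant $d$-rigid subgraphs are known when $c$ is large enough in terms of $d$ \cite{KLM1,KLM3}.

For $np/\log n\to\infty$, Krivelevich, Lew and Michaeli \cite{KLM1} conjectured that $G(n,p)$ is whp rigid in dimension $(1-o(1))(1-\sqrt{1-p})n$, the most that its number of edges allows. Peled and Peleg \cite{PP} proved this for $p=o(n^{-1/2})$. For denser graphs, the known results lose a constant factor in the dimension \cite{JLV,KLM3}.

\subsection{Results and guide to reading}

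Our main result proves both conjectures of \cite{MLT}, with no restriction on the density. In particular, the lower bound of Theorem \ref{thm:lower} is tight for almost every graph.

\begin{thm}\label{thm:main}
Let $p=p(n)\in[0,1]$ be arbitrary and let $G=G(n,p)$. Then, whp,
\[
\mlt(G)=\gcr(G)=\mx(G).
\]
Moreover, whp, if this value is $d+2\ge4$, then the $d$-redundant subgraph of $G$ is globally $d$-rigid.
\end{thm}

Combining this with Theorem \ref{thm:peled} gives the value in the sparse case.

\begin{cor}\label{cor:sparse}
If $d\ge2$ and $c_d^*<c<c_{d+1}^*$, then $\mlt(G(n,c/n))=d+2$ whp.
\end{cor}

At higher densities only the total number of edges matters. Let $t^*(G)$ be the largest integer $t$ such that $G$ has at least $\binom{t+1}2$ non-edges.

\begin{thm}\label{thm:count}
There is a constant $C$ such that, for $p\ge C\log n/n$, the graph $G=G(n,p)$ whp has the following property for every $1\le d\le n-2$:
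\begin{equation}\label{eq:dich}
G\text{ is $d$-independent if }e(G)\le dn-\tbinom{d+1}2,\text{ and is globally $d$-rigid otherwise.}
\end{equation}
Hence, whp, $\mlt(G)=n-t^*(G)=(1+o(1))(1-\sqrt{1-p})\,n$.
\end{thm}

This contains the conjecture of \cite{KLM1}. For $p$ near $1$ we use a deterministic statement.

\begin{thm}\label{thm:det}
Let $1\le d\le n-2$. If the complement of the $n$-vertex graph $G$ has maximum degree $\Delta\le\max\{1,(n-d-1)/20\}$, then \eqref{eq:dich} holds.
\end{thm}

Haslegrave, Michaeli and Nixon \cite{HMN} proved rigidity up to the edge count for most graphs with $\Delta\le2$. They conjectured that $\Delta=o(n)$ forces rigidity in dimension $(1-o(1))n$. This follows from Theorem \ref{thm:det} by taking $n-d-1=20\Delta+\lceil\sqrt{\Delta n}\rceil+1$.

There are two separate arguments. Sections \ref{sec:red} and \ref{sec:sparse} treat $p\le(\log n)^{-2}$. There, adding a few random edges does not noticeably change the distribution of $G$, and we show that this forces the redundant subgraph to be empty or globally rigid. We never need to locate the transition, which is why critical values cause no difficulty.

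Sections \ref{sec:kernel} and \ref{sec:dense} treat denser graphs. If a graph is neither independent nor globally rigid, the common kernel of its stresses carries a large space of symmetric matrices supported on the non-edges. We show that no such space exists. Section \ref{sec:proofs} combines the two arguments.

\subsection{Improvement in MLT bounds}

The table compares our results on $\mlt(G(n,p))$ with what follows from earlier work and Theorems \ref{thm:upper} and \ref{thm:lower}. All entries hold whp.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Density & Previously known & This paper\\ \hline
$c_d^*<np<c_{d+1}^*$ fixed, $d\ge3$ & $\mlt\le d+2$ \cite{Pel} & $\mlt=d+2$\\ \hline
$C\log n/n\le p=o(n^{-1/2})$ & $\mlt\ge(\frac12-o(1))np$ \cite{PP} & $\mlt=n-t^*(G)$\\ \hline
$p=1/2$ & $\mlt=\Theta(n)$ \cite{JLV} & $\mlt=n-t^*(G)$\\ \hline
arbitrary $p$ & $\mlt\le\gcr$ \cite{Uhl} & $\mlt=\gcr=\mx$\\ \hline
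\end{tabular}
\end{center}

\section{Global rigidity of the redundant subgraph}\label{sec:red}

In this section we fix notation and prove two deterministic lemmas for the sparse case.

\subsection{Background}

Throughout, $G$ has vertex set $V=\{1,\dots,n\}$, and
\[
r=d+1,\qquad t=n-r,\qquad\text{so that}\quad dn-\tbinom{d+1}2=\tbinom n2-\tbinom{t+1}2 .
\]
We identify graphs with their edge sets. We write $\rk$ and $\cl$ for rank and closure in the $d$-dimensional rigidity matroid on $\binom V2$, and $R$ for the $d$-redundant subgraph of $G$.

We use some standard facts. A clique on $k\ge d$ vertices has rank $dk-\binom{d+1}2$. Independence is preserved by adding a vertex of degree at most $d$. It is also preserved by a \emph{$1$-extension}, which deletes an edge $uw$ and joins a new vertex to $u$, $w$ and $d-1$ other vertices. It follows that $R$ has minimum degree at least $d+1$, and that a vertex with $d$ neighbors in a clique of $\cl(G)$ extends that clique.

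An \emph{equilibrium stress} of $(G,x)$ is an edge weighting $\omega$ with $\sum_{w\sim v}\omega_{vw}(x(w)-x(v))=0$ for all $v$. A generic framework has an equilibrium stress whose support is $R$.

\begin{thm}\label{thm:known}
Let $G$ have at least $d+2$ vertices.
\begin{enumerate}[(a)]
\item \cite{Con} An equilibrium stress of a generic framework in $\RR^d$ is an equilibrium stress of every equivalent framework in $\RR^d$.
\item \cite{Hen} If $G$ is globally $d$-rigid, then it is $d$-rigid and $R=G$. In particular, $e(G)>dn-\binom{d+1}2$.
\item \cite{Tan} If $G-v$ is $d$-rigid for every vertex $v$, then $G$ is globally $d$-rigid.
\item (Jord\'an; see \cite[Lemma 4.5]{MLT}.) If $G$ is $(d+1)$-rigid, then it is globally $d$-rigid.
\end{enumerate}
\end{thm}

We also use the homogeneous model of \cite[Section 3]{MLT}. Let $q(v)\in\RR^r$, $v\in V$, be generic vectors. We write $Q$ both for the $n\times r$ matrix with these rows and for its column space. A \emph{stress matrix} is a symmetric matrix $\Omega$ that vanishes at the non-edges of $G$ and satisfies $\Omega Q=0$. Rescaling each $q(v)$ to have last coordinate $1$ identifies stress matrices with the equilibrium stresses of a generic framework in $\RR^d$.

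Dually, a \emph{flex} of $G$ is a map $U:V\to\RR^r$ such that
\begin{equation}\label{eq:flex}
\langle q(u),U(v)\rangle+\langle q(v),U(u)\rangle=0
\end{equation}
whenever $u=v$ or $uv\in G$. A pair lies in $\cl(G)$ exactly when every flex satisfies \eqref{eq:flex} for that pair. So a set of at least $r$ vertices is a clique of $\cl(G)$ exactly when every flex has the form $U(v)=\Lambda q(v)$ on it, with $\Lambda$ skew-symmetric.

\subsection{Globally linked pairs}

\begin{defn}
Let $R^*$ be the graph on $V(R)$ formed by the pairs whose distance is the same in $x$ and $y$ whenever $(R,x)$ is generic and $(R,y)$ is an equivalent framework in $\RR^d$. A vertex $v$ of $R$ is \emph{tight} if its neighbors in $R$ form a clique of $\cl(G-v)$.
\end{defn}

We have $R\subseteq R^*\subseteq\cl(R)$, and adding edges to $G$ can only enlarge $R^*$. The next lemma adapts arguments from \cite{JJS,Tan}. Its use of $1$-extensions is as in \cite{Vil}.

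\begin{lemma}\label{lem:tight}
The $R^*$-neighbors of a tight vertex form a clique of $R^*$. Consequently, a set of tight vertices that induces a connected subgraph of $R$ is a clique of $R^*$.
\end{lemma}

\begin{proof}
Let $v$ be tight, of degree $k$ in $R$. Adding these $k$ edges to $G-v$ raises the rank by $d$, and so raises the nullity by $k-d$. The graph $G-v$ has the same circuits as $R-v$, and the enlarged graph has the same circuits as $R$. Hence $\rk R=\rk(R-v)+d$.

Let $N$ be the neighborhood of $v$ in $R^*$. Suppose that some pair $uw$ in $N$ is not in $\cl(R-v)$. Add $uw$ to a basis of $R-v$, and make a $1$-extension on $uw$ with new vertex $v$ and neighbors in $N$. This gives an independent subset of $\cl(R)$ of size $\rk R+1$, which is impossible. So $N$ is a clique of $\cl(R-v)$.

Now let $(R,x)$ be generic, let $(R,y)$ be equivalent to it, and take distinct $u_0,\dots,u_d\in N$. Let $\mathbb F$ be the algebraic closure of the field generated by the coordinates of the points $x(u)$, $u\ne v$. Each pair in $N$ is an edge of $R-v$ or completes a circuit with edges of $R-v$. The squared lengths on a circuit satisfy a polynomial relation, and here the lengths of its other edges are algebraically independent. So all distances within $y(N)$ lie in $\mathbb F$.

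Translate so that $x(u_0)=y(u_0)=0$, and let $Y$ be the Gram matrix of $y(u_1),\dots,y(u_d)$. Since the distances from $v$ to $N$ agree in $x$ and $y$,
\[
h_i:=\langle y(v),y(u_i)\rangle=\langle x(v),x(u_i)\rangle+c_i,\qquad c_i=\tfrac12\bigl(\|y(u_i)\|^2-\|x(u_i)\|^2\bigr)\in\mathbb F .
\]
The coordinates of $h$ are algebraically independent over $\mathbb F$, and $h$ lies in the range of $Y$. So $Y$ is positive definite, and $h^TY^{-1}h=\|y(v)\|^2=\|x(v)\|^2$. This is a polynomial equation over $\mathbb F$ in $x(v)$, so it holds identically. Substituting $0$ for $x(v)$ gives $c^TY^{-1}c=0$. Thus $c=0$, and $u_0u_1\in R^*$.

The last assertion follows by induction along paths.
\end{proof}

In a locally sparse graph, it is enough for $R^*$ to have an almost spanning clique.

\begin{lemma}\label{lem:finish}
Let $d\ge2$ and let $A$ be a clique of $R^*$. Suppose that every nonempty set $X$ of at most $3|V(R)\setminus A|$ vertices spans fewer than $\frac76|X|$ edges of $G$. Then $R$ is globally $d$-rigid.
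\end{lemma}

\begin{proof}
Let $(R,x)$ be generic and let $(R,y)$ be equivalent to it. After an isometry, $y=x$ on $A$. Suppose that $D=\{v:y(v)\ne x(v)\}$ is nonempty, and let $W$ be the set of $R$-neighbors of $D$ outside $D$. Take an equilibrium stress $\omega$ of $(R,x)$ with no zero entry. By Theorem \ref{thm:known}(a), every $w\in W$ satisfies
\[
\sum_{v\sim w}\omega_{vw}(y(v)-x(v))=0,
\]
so $w$ has at least two neighbors in $D$.

If $|W|\ge2|D|$, then $D$ together with $2|D|$ vertices of $W$ spans at least $4|D|$ edges. Otherwise, as $R$ has minimum degree at least $3$, the set $D\cup W$ spans at least $\frac32|D|+|W|\ge\frac76(|D|+|W|)$ edges. Both cases contradict the hypothesis.
\end{proof}

\section{Sparse random graphs}\label{sec:sparse}

In this section $G=G(n,p)$ with $p\le(\log n)^{-2}$, and $\lambda=np$. We consider two cases.
\begin{itemize}
\item The \emph{fixed case}: $d\ge2$ is fixed and $\lambda\to c\in(0,\infty)$.
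\item The \emph{growing case}: $\lambda\to\infty$ and $d=d(n)=(\frac12+o(1))\lambda$.
\end{itemize}

\begin{prop}\label{prop:sparse}
In both cases, whp, $R$ is empty or globally $d$-rigid. There is an absolute constant $\kappa>0$ such that, in the growing case, whp $R$ is empty or misses at most $ne^{-\kappa\lambda}$ vertices.
\end{prop}

\subsection{Edge distribution}

We first collect some estimates. The proof of (f) follows the exposure argument of \cite{LNPR}.

\begin{lemma}\label{lem:random}
There are constants $\varepsilon,\kappa>0$, with $\kappa$ absolute, such that the following hold whp.
\begin{enumerate}[(a)]
\item Every nonempty set $X$ with $|X|\le\varepsilon n$ spans fewer than $\frac25(d+1)|X|$ edges.
\item Given a sequence $k_n=o(n/\lambda^7)$, every nonempty $X$ with $|X|\le k_n$ spans fewer than $\frac76|X|$ edges.
\item Every set of $o(n)$ vertices meets $o(\lambda n)$ edges.
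\end{enumerate}
In the growing case the following also hold whp.
\begin{enumerate}[(a),start=4]
\item Uniformly in $X,Y\subseteq V$, the number of adjacent pairs in $X\times Y$ is $p|X||Y|+o(\lambda n)$. Only $o(n)$ vertices have degree above $2\lambda$.
\item If $|X|\ge0.6n$ and every vertex outside $X$ has at most $d$ neighbors in $X$, then $|V\setminus X|\le ne^{-\kappa\lambda}$.
\item If $0.499n\le|X|\le0.6n$, then $\cl(G\cup\binom X2)$ contains at least $n^2/100$ pairs disjoint from $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability that some $k$-set spans at least $\alpha k$ edges is at most
$\bigl[\frac{en}k\bigl(\frac{epk}{2\alpha}\bigr)^\alpha\bigr]^k$.
The bracket is $O((k/n)^{1/5})$ in (a) and $O((\lambda^7k/n)^{1/6})$ in (b). Summing over $k$ proves both. Part (c) follows from Cauchy--Schwarz, since the squared degrees have expected sum $O(\lambda^2n)$. Part (d) follows from Chernoff's inequality and a union bound over the $4^n$ pairs of sets.

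For (e), choose $\kappa$ so that $\PP(\mathrm{Bin}(\lceil0.6n\rceil,p)\le d)\le e^{-3\kappa\lambda}$. The failure probability is at most $\sum_{k>ne^{-\kappa\lambda}}(en/k)^ke^{-3\kappa\lambda k}=o(1)$.

For (f), let $F$ consist of $\binom X2$ and the edges of $G$ leaving $X$. By (d), whp every such $X$ satisfies
\[
\rk\tbinom V2-\rk F\le\sum_{v\notin X}\max\{0,d-|N(v)\cap X|\}\le\lambda n/1000 .
\]
Fix $X$ and condition on an $F$ satisfying this bound. As long as possible, expose a new pair in $V\setminus X$ that is not in $\cl(F)$, and add it to $F$ if it is an edge of $G$. Each edge found raises the rank, so at most $\lambda n/1000$ are found. If (f) fails for $X$, then at least $n^2/20$ pairs are exposed. This has probability $e^{-\Omega(\lambda n)}=o(2^{-n})$.
\end{proof}

\subsection{The closure is essentially one clique}

Let $G_\sigma$ be an independent copy of $G(n,\sigma)$, where $\sigma=\lambda\sqrt{\log n}/n^2$, and put $G'=G\cup G_\sigma$. The relative entropy of the law of $G'$ with respect to that of $G$ is $O(n^2\sigma^2/p)=O(p\log n)=o(1)$. Therefore
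\begin{equation}\label{eq:stable}
\EE f(G')-\EE f(G)=o(1)\quad\text{uniformly over graph parameters $f$ with values in $[0,1]$.}
\end{equation}
Let $B(G)$ be the lexicographically first largest clique of $\cl(G)$, and write $B=B(G)$. The proof of the next lemma specializes the vectors $q(v)$ according to a coloring, in the spirit of the rigid partitions of \cite{KLM1}.

\begin{lemma}\label{lem:clique}
$\EE\,|\cl(G)\setminus\binom B2|=o(n^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Let $X,Y$ be disjoint sets of $\Omega(n)$ vertices, determined by $G$. Whp, no nonzero $r\times r$ matrix $\Lambda$ has $q(u)^T\Lambda q(v)=0$ for all edges $uv$ of $G'$ with $u\in X$ and $v\in Y$.}

It suffices to color the vertices with $r$ colors so that every ordered pair of colors appears on an edge from $X$ to $Y$. Indeed, the assertion then holds when $q(v)$ is replaced by the standard basis vector indexed by the color of $v$, and so it holds generically.

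In the fixed case, $G_\sigma$ whp contains a matching of size $r^2$ between $X$ and $Y$, which we color directly. In the growing case, Lemma \ref{lem:random}(c,d) gives a subgraph between $X$ and $Y$ with $\Omega(rn)$ edges and maximum degree at most $5r$. Color it at random. The number of edges with a given pair of colors has mean $\mu=\Omega(n/r)$, and the expected number of pairs of such edges that share a vertex is $O(\mu)$. By Janson's inequality, this pair of colors is missing with probability $e^{-\Omega(n/r)}$. This is $o(r^{-2})$, because $r\le n/\log^2n$.

\emph{Step 2. If $|\cl(G)\setminus\binom B2|\ge\delta n^2$, then there is a set $X$ disjoint from $B$, of size at least $\delta'n$, on which every flex of $G$ has the form $U(v)=\Lambda q(v)$. Here $\delta'>0$ depends only on $\delta$.}

The graph $\cl(G)$ has a bipartite subgraph $F$ with at least $\delta n^2/2$ edges and with first side disjoint from $B$. By the regularity lemma, $F$ contains a super-regular pair $(X,Y)$ of linear size, with $X$ in the first side. We need two standard properties of such a pair, valid for some $\delta'=\delta'(\delta)>0$:
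\begin{itemize}
\item every vertex of $X\cup Y$ has at least $\delta'n$ neighbors on the other side;
\item for all $u,u'\in X$, at least $\delta'n$ vertices of $X$ share at least $\delta'n$ neighbors in $Y$ with $u$, and at least $\delta'n$ with $u'$.
\end{itemize}
These statements involve $O(n^2)$ sets of size at least $\delta'n$. In a random $r$-coloring, whp each of them receives every color. Then each color class of $X$ and each color class of $Y$ together induce a connected subgraph of $F$.

Specialize $q$ as in Step 1. For an edge from a vertex $u\in X$ of color $i$ to a vertex $v\in Y$ of color $k$, equation \eqref{eq:flex} becomes $U(u)_k+U(v)_i=0$. These equations split into $r^2$ systems in disjoint variables, each with a one-dimensional solution space. So for generic $q$ their solution space has dimension at most $r^2$. It therefore consists of the maps given by $\Lambda q(u)$ on $X$ and $-\Lambda^Tq(v)$ on $Y$.

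\emph{Step 3.} Suppose that, along a subsequence, the hypothesis of Step 2 holds with probability at least $\delta$. Step 1, applied to two halves of $X$, shows that whp $\Lambda+\Lambda^T=0$ for every flex of $G'$. So $X$ is a clique of $\cl(G')$. If $|B|\ge\delta'n/2$, then Step 1 applied to $X$ and $B$ shows that the skew matrices belonging to these two cliques agree. So $X\cup B$ is a clique of $\cl(G')$.

In either case $|B(G')|\ge|B|+\delta'n/2$. This happens with probability at least $\delta-o(1)$, while $|B(G')|\ge|B|$ always. That contradicts \eqref{eq:stable}.
\end{proof}

The clique essentially survives the deletion of a vertex.

\begin{lemma}\label{lem:delete}
Uniformly in $v\in V$, we have $\EE\,|B\setminus B(G-v)|=o(n)$.
\end{lemma}

\begin{proof}
Let $F=\cl(G)-v$ and $S=G_\sigma-v$. Consider the pairs $e\in S\cap F$ with $e\notin\cl((G-v)\cup(S\setminus e))$. They are independent over $G-v$ and lie in $\cl(G)$, so there are at most $\deg v$ of them. Taking expectations gives $\sigma\,\EE|F\setminus\cl(G'-v)|\le\lambda$. By \eqref{eq:stable} for $G-v$,
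\[
\EE|\cl(G)|\le n+\EE|\cl(G'-v)|+\lambda/\sigma=\EE|\cl(G-v)|+o(n^2).
\]
Together with Lemma \ref{lem:clique} for $G-v$, this shows that $\cl(G)\setminus\binom{B(G-v)}2$ has expected size $o(n^2)$. This set contains every pair in $B\setminus B(G-v)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sparse}}

\begin{proof}[The fixed case]
A pair $vw$ is in $R$ exactly when $vw\in G$ and $vw\in\cl(G-vw)$. The first event is independent of $G-vw$. So the expected number of ordered pairs $(v,w)$ with $vw\in R$ and $w\notin B(G-v)$ is at most
\[
p\sum_{v\ne w}\PP\bigl(vw\in\cl(G),\ w\notin B(G-v)\bigr)
\le 2p\,\EE\bigl|\cl(G)\setminus\tbinom B2\bigr|+p\sum_v\EE|B\setminus B(G-v)|=o(n).
\]
Hence, whp, only $o(n)$ vertices of $R$ are not tight. They meet $o(n)$ edges, by Lemma \ref{lem:random}(c).

Consider the components of the subgraph of $R$ induced by the tight vertices. By Lemma \ref{lem:random}(a), a component $X$ with at most $\varepsilon n$ vertices sends at least $(d+1)|X|/5$ edges to non-tight vertices. So these components cover $o(n)$ vertices in total. Call the other components \emph{large}. There are at most $1/\varepsilon$ of them, and each is a clique of $R^*$ by Lemma \ref{lem:tight}.

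Let $A$ be a largest clique of $R^*$, and fix $\delta>0$. Suppose that some large component $X$ has $|X\setminus A|\ge\delta n$. Then $|A|\ge\varepsilon n$, and whp $G_\sigma$ contains a matching of size $r^2+1$ between $A$ and $X\setminus A$. Let $J$ consist of this matching and the two cliques.

By the argument of Steps 1 and 3 above, $J$ remains $d$-rigid when any vertex is deleted. So $J$ is globally $d$-rigid and all its edges are redundant in $J$, by Theorem \ref{thm:known}(c,b). The two cliques lie in $\cl(R)$, so the matching lies in the redundant subgraph $R'$ of $G'$. It follows that $J\subseteq(R')^*$, and so $A\cup X$ is a clique of $(R')^*$.

Thus the clique number of $R^*$, which is monotone in $G$, grows by at least $\delta n$. By \eqref{eq:stable}, this has probability $o(1)$. Since $\delta$ was arbitrary, whp $|V(R)\setminus A|=o(n)$. Lemmas \ref{lem:finish} and \ref{lem:random}(b) finish the proof.
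\end{proof}

\begin{proof}[The growing case]
If $e\in\cl(G-e)$, then the presence of $e$ affects neither the closure nor $B$. Hence
\[
\EE\bigl|R\setminus\tbinom B2\bigr|\le p\,\EE\bigl|\cl(G)\setminus\tbinom B2\bigr|=o(\lambda n).
\]
Since $R$ has minimum degree at least $d+1$, whp all but $o(n)$ of its vertices lie in $B$.

The following statements hold on the event $R\ne\emptyset$, up to an event of probability $o(1)$. Lemma \ref{lem:random}(a) gives $|V(R)|>\varepsilon n$. Part (d) then gives $p|V(R)|\ge d-o(\lambda)$, so $|B|\ge0.499n$. Part (f) and Lemma \ref{lem:clique} improve this to $|B|>0.6n$. Since $B$ is a maximal clique, part (e) gives $|B|=n-o(n)$.

Fix a vertex $v$. By Lemma \ref{lem:delete}, and Lemma \ref{lem:random}(e) applied to $G-v$, the clique $B(G-v)$ misses at most $ne^{-\kappa\lambda}$ vertices of $G-v$. The neighborhood of $v$ is independent of $G-v$, and $\lambda e^{-\kappa\lambda}\to0$. So $v$ has at least $d+1$ neighbors, all in $B(G-v)$. Then every edge at $v$ is redundant and $v$ is tight. By Markov's inequality, this holds for $n-o(n)$ vertices. By Lemma \ref{lem:random}(d), $n-o(n)$ of them induce a connected subgraph of $R$. By Lemma \ref{lem:tight}, $R^*$ has a maximal clique $A$ of size $n-o(n)$.

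Suppose that a vertex outside $A$ has $d+1$ neighbors in $A$. Since $\binom A2\subseteq\cl(R)$, the corresponding edges lie in $R$. A point of $\RR^d$ is determined by its distances to $d+1$ affinely independent points, so this vertex extends $A$, a contradiction. Lemma \ref{lem:random}(e) now gives $|V\setminus A|\le ne^{-\kappa\lambda}=o(n/\lambda^7)$. Again Lemmas \ref{lem:finish} and \ref{lem:random}(b) finish the proof.
\end{proof}

\section{Geometry of the shared stress kernel}\label{sec:kernel}

In this section $G$ is any graph, $H$ is its complement, and $t=n-d-1\ge1$. We show that if $G$ is neither independent nor globally rigid, then many matrices of a special form are supported on $H$.

\subsection{Matrices on the non-edges}

\begin{defn}
The \emph{shared stress kernel} $K\subseteq\RR^V$ is the intersection of the kernels of all stress matrices. It contains $Q$, and we put $j=\dim(K/Q)$.

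For any subspace $L$ of $\RR^V$ or $\CC^V$, we identify $\Sym^2L$ with the space of symmetric matrices whose columns lie in $L$. We write $\cA(L)$ for the subspace of those that vanish on the diagonal and at the edges of $G$.
\end{defn}

The number $j\in\{0,\dots,t\}$ is the same for all generic $Q$, and $j=t$ exactly when $G$ is $d$-independent. If $j=0$, then $G$ is globally $d$-rigid \cite{Con}, \cite[Section 4]{GHT}. So, by Theorem \ref{thm:known}(b), property \eqref{eq:dich} holds whenever $j\in\{0,t\}$.

The next lemma is an infinitesimal form of the linearity of contact loci, which is central to \cite{GHT}.

\begin{lemma}\label{lem:onto}
The natural map $\cA(K)\to\Sym^2(K/Q)$ is onto. In particular, $\dim\cA(K)\ge\binom{j+1}2$.
\end{lemma}

\begin{proof}
Let $z\in K$. The matrix $zz^T$ is orthogonal to every stress matrix. Taking orthogonal complements in the two conditions that define stress matrices, we can write
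\[
zz^T=M+QU^T+UQ^T,
\]
where $U$ is an $n\times r$ matrix and $M$ is symmetric and vanishes on the diagonal and on $G$.

Let $\Omega$ be a stress matrix and let $P$ be any $n\times r$ matrix. Near the generic point $Q$, the stress space and the shared kernel have constant dimension. So $\Omega$ and $z$ extend to smooth families $\Omega(s)$ and $z(s)$ for the configurations $Q+sP$. Differentiating $\Omega(s)(Q+sP)=0$ and $\Omega(s)z(s)=0$ at $s=0$ gives $\dot\Omega Q=-\Omega P$ and $z^T\dot\Omega z=0$. Since $\dot\Omega$ is orthogonal to $M$,
\[
0=z^T\dot\Omega z=2\tr(U^T\dot\Omega Q)=-2\tr(U^T\Omega P).
\]
As $P$ and $\Omega$ were arbitrary, the columns of $U$ lie in $K$. So $M\in\cA(K)$, and $M$ maps to the square of $z+Q$. Such squares span $\Sym^2(K/Q)$.
\end{proof}

\subsection{Sparse vectors in the kernel}

A vector is \emph{$w$-sparse} if it has at most $w$ nonzero entries. Genericity of $Q$ limits the span of the sparse vectors in $K$.

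\begin{lemma}\label{lem:span}
Let $Q$ be a generic subspace of codimension $t$, and let $L\supseteq Q$ be any subspace with $\dim(L/Q)=j$. If $1\le w\le t-j$, then the $w$-sparse vectors of $L$ span a space of dimension at most $j(t-j)/(t-j-w+1)$.
\end{lemma}

\begin{proof}
Let $a$ be this dimension, and assume that $b=a-j$ is positive, since otherwise there is nothing to prove. Then $Q$ contains a $b$-dimensional subspace of the span of $a$ independent $w$-sparse vectors. The $r$-dimensional spaces with this property form a constructible set defined over $\QQ$, of dimension at most $a(w-1)+bj+(r-b)t$. Since $Q$ is generic, this number is at least $rt$. So $a(w-1)\ge(a-j)(t-j)$, which rearranges to the claim.
\end{proof}

We use this to exclude small positive values of $j$.

\begin{lemma}\label{lem:small}
Suppose that every matrix in $\cA(K)$ is supported on the graph $\Gamma$. Let $X_0\subseteq V$, and let $w\ge1$ be an integer such that $\Gamma-X_0$ has maximum degree at most $w$. If $G$ has minimum degree at least $r+|X_0|+8w$, and $j+|X_0|+10w\le t$, then $j=0$.
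\end{lemma}

\begin{proof}
Delete the rows and columns in $X_0$ from the matrices in $\cA(K)$, and let $L$ be the span of all the remaining columns. These columns are $w$-sparse.

We choose vertices $u_1,u_2,\dots$ as follows. Given $u_1,\dots,u_i$, let $X_1$ be the union of the supports of the vectors of $L$ that vanish at $u_1,\dots,u_i$. If $|X_1|\le8w$, stop. Otherwise choose $u_{i+1}\in X_1$ with at most $i/8$ neighbors in $\Gamma$ among $u_1,\dots,u_i$, which is possible by averaging. We end with a set $I$ of $a$ vertices that spans at most $a^2/16$ edges of $\Gamma$.

Put $X=X_0\cup X_1$, and let a prime denote restriction to $V\setminus X$. By construction, restriction from $L'$ to $\RR^I$ is an isomorphism. The space $Q'$ is generic of codimension $t-|X|$, and $j'=\dim(K'/Q')\le j$. Since $t-|X|-j'\ge2w$ and $L'\subseteq K'$, Lemma \ref{lem:span} gives $a\le2j'$.

For $M\in\cA(K)$, the principal submatrix $M'$ lies in $\Sym^2L'$, so it is determined by its entries on $I\times I$. By Lemma \ref{lem:onto}, these submatrices map onto $\Sym^2(K'/Q')$. Hence
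\[
\tbinom{j'+1}2\le a^2/16\le(j')^2/4 .
\]
So $j'=0$ and $a=0$. That is, $K'=Q'$ and every $M'$ is zero.

For $u\in X$, the restriction of column $u$ of $M$ lies in $Q'$. It vanishes at the neighbors of $u$ outside $X$. There are at least $r$ of these, so it is zero. Thus $\cA(K)\subseteq\Sym^2Z$, where $Z=K\cap\RR^X$. Since $K=Q\oplus Z$, Lemma \ref{lem:onto} forces $\cA(K)=\Sym^2Z$. Matrices in $\cA(K)$ have zero diagonal, so $Z=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

If $e(H)>\binom{t+1}2$, add edges to $G$ until equality holds. It is enough to show that the larger graph is independent. So we may assume that $e(H)\le\binom{t+1}2$. We suppose that $0<j<t$ and derive a contradiction.

If $\Delta\le1$, then by Lemma \ref{lem:span} the columns of all matrices in $\cA(K)$ lie in one coordinate subspace of dimension at most $j$. So $\dim\cA(K)\le\binom j2$, contradicting Lemma \ref{lem:onto}. Now let $2\le\Delta\le t/20$. If $j\le t/2$, then Lemma \ref{lem:small} applies with $\Gamma=H$, $X_0=\emptyset$ and $w=\Delta$.

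Finally let $j>t/2$, and put $w=\lceil(t-j)/2\rceil$. By Lemma \ref{lem:span}, there is a set $I$ of at most $2j$ vertices such that no nonzero $w$-sparse vector of $K$ vanishes on $I$. For each vertex of $H-I$, mark $w$ of its edges to smaller vertices of $H-I$, or all of them if there are fewer.

Suppose that a nonzero $M\in\cA(K)$ is supported on marked edges. Its last nonzero column is then $w$-sparse and vanishes on $I$, which is impossible. So $\dim\cA(K)$ is at most the number of unmarked edges of $H$. If $w\ge\Delta$, this number is at most $2j\Delta<\binom{j+1}2$. If $w<\Delta$, at least $\frac w\Delta(e(H)-2j\Delta)$ edges are marked. Then
\[
\dim\cA(K)\le\Bigl(1-\frac w\Delta\Bigr)\binom{t+1}2+2jw\le\binom{t+1}2-8tw\le\binom{t+1}2-4t(t-j)<\binom{j+1}2 .
\]
Both cases contradict Lemma \ref{lem:onto}. \qed

\section{Dense random graphs}\label{sec:dense}

In this section $G=G(n,p)$ with $(\log n)^{-2}\le p\le0.999$, and $\tau=\sqrt{1-p}$. Thus $H=G(n,\tau^2)$, where $\tau\ge1/32$ and $1-\tau\ge p/2$.

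\begin{prop}\label{prop:dense}
Whp, $j\in\{0,t\}$ in every dimension $d$ for which $|t-\tau n|\le\log n$.
\end{prop}

The properties of $G$ used below do not depend on $d$, so we fix such a dimension.

\subsection{Very small and very large kernels}

The two ends of the range of $j$ give matrices of low rank. We handle them by counting zero patterns, as in work on the minrank of random graphs \cite{GRW}.

\begin{lemma}\label{lem:ends}
Whp, if $0<j<t$ then $n^{0.99}\le j\le t-n^{0.99}$.
\end{lemma}

\begin{proof}
The entries of a matrix of rank at most $n^{0.991}$ are quadratic polynomials in at most $2n^{1.991}$ parameters. By Lemma \ref{lem:rules}, such matrices have $\exp(O(n^{1.991}\log n))$ possible supports. A fixed set of $n^{1.992}$ or more pairs lies inside $G$, or inside $H$, with probability $\exp(-\Omega(n^{1.992}/\log^2n))$. So, whp, every symmetric matrix of rank at most $n^{0.991}$ whose off-diagonal support lies in $G$, or lies in $H$, has at most $n^{1.992}$ pairs in that support.

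Suppose that $0<t-j<n^{0.99}$. A nonzero stress matrix has rank at most $t-j$. Each of its nonzero columns is a linear dependence among the $q(v)$, so has more than $r$ nonzero entries. Its support therefore contains at least $r^2/2=\Omega(n^2/\log^4n)$ edges, a contradiction.

Suppose that $0<j<n^{0.99}$, and let $\Delta$ be the maximum degree of $H$. Whp,
\[
t-\Delta\ge\tau(1-\tau)n-O(\sqrt{n\log n})=\Omega(n/\log^2n),
\]
and $G$ has minimum degree $r+t-\Delta-1$. By Lemma \ref{lem:span} with $w=\Delta$, every matrix in $\cA(K)$ has rank $O(j\log^2n)\le n^{0.991}$. So the support $\Gamma$ of a general member of $\cA(K)$ has at most $n^{1.992}$ edges. Put $w=\lceil n^{0.996}\rceil$, and let $X_0$ be the set of vertices of degree above $w$ in $\Gamma$. Then $|X_0|\le2w$, and Lemma \ref{lem:small} gives $j=0$, a contradiction.
\end{proof}

\subsection{Direct sums of small subspaces}

In the middle range, $K$ has too many parameters for a union bound. We first estimate $\dim\cA(L)$ when $L$ is a direct sum of subspaces on small blocks of coordinates, and then degenerate $K$ to such a sum.

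A \emph{$\pi$-random} subset contains each element independently with probability $\pi$. For $L\subseteq\CC^X$, put
\[
\psi(L)=\EE\dim(L\cap\CC^S),\qquad\text{where $S\subseteq X$ is $\tau^2$-random.}
\]

\begin{lemma}\label{lem:one}
Let $Q_0\subseteq L\subseteq\CC^m$, where $Q_0$ has codimension $s$ and contains no nonzero $s$-sparse vector. If $\dim(L/Q_0)=i$, then
\[
\psi(L)\le\max\{\tau^2i,\ \tau^2m-s+i\}+\sqrt m .
\]
\end{lemma}

\begin{proof}
Consider the images of the standard basis vectors in $\CC^m/L$, a space of dimension $s-i$. The nullity of a set $T$ of indices is $\dim(L\cap\CC^T)$. Any $s$ indices span. So a non-spanning set $T$ has $Q_0\cap\CC^T=0$, and hence has nullity at most $i$.

Let $J$ be the set of indices $u$ that are spanned by the elements of $S$ smaller than $u$. Then $S$ has nullity $|S\cap J|$, and $S\cup J$ has nullity $|J|$. If $S$ spans, its nullity is $|S|-s+i$. Otherwise $S\cup J$ does not span either, so $|J|\le i$. Let $J_0$ consist of the first $\min\{i,|J|\}$ elements of $J$. In both cases,
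\[
\dim(L\cap\CC^S)\le\max\{|S\cap J_0|,\ |S|-s+i\}.
\]
Whether $u\in J_0$ depends only on the elements of $S$ smaller than $u$. So $|S\cap J_0|$ is stochastically dominated by $\mathrm{Bin}(i,\tau^2)$. This variable and $|S|$ both have standard deviation at most $\sqrt m/2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:product}
Let $L\subseteq\CC^X$ and $L'\subseteq\CC^{X'}$, and let $F\subseteq X\times X'$ be $\tau^2$-random. The space of matrices in $L\otimes L'$ supported on $F$ has expected dimension at most $\psi(L)\psi(L')/\tau^2$.
\end{lemma}

\begin{proof}
Order $X$ and $X'$. A \emph{pivot} of a subspace is the first nonzero position of one of its vectors. The number of pivots equals the dimension. For $\pi\le\tau^2$, obtain a $\pi$-random set $T\subseteq X'$ by thinning a $\tau^2$-random set $S$. Every pivot of $L'\cap\CC^T$ is a pivot of $L'\cap\CC^S$ that survives the thinning. Hence
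\begin{equation}\label{eq:thin}
\EE\dim(L'\cap\CC^T)\le\pi\,\psi(L')/\tau^2 .
\end{equation}

For $v\in X'$, let $L_v$ consist of the vectors of $L$ supported on column $v$ of $F$. For $u\in X$, let $T_u$ be the set of $v$ such that $u$ is a pivot of $L_v$. The spaces $L_v$ are independent and identically distributed. So $T_u$ is $\pi_u$-random, where $\pi_u\le\tau^2$ and $\sum_u\pi_u=\psi(L)$.

If $M\in L\otimes L'$ is supported on $F$ and its first nonzero row is row $u$, then this row lies in $L'\cap\CC^{T_u}$. So the dimension in question is at most $\sum_u\dim(L'\cap\CC^{T_u})$. Now apply \eqref{eq:thin}.
\end{proof}

Call a partition of $V$ into intervals $V_0,V_1,\dots$ \emph{fine} if $|V_0|\le n^{0.9}$ and $|V_a|\le\sqrt n$ for $a\ge1$. The intervals need not be listed in order.

\begin{lemma}\label{lem:blocks}
Whp, for every fine partition and all subspaces $L_a\subseteq\CC^{V_a}$,
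\[
\dim\cA\Bigl(\bigoplus_aL_a\Bigr)\le\frac1{2\tau^2}\Bigl(\sum_a\psi(L_a)\Bigr)^2+n^{1.86}.
\]
\end{lemma}

\begin{proof}
The space splits into blocks indexed by $a\le b$. The diagonal blocks have total dimension $O(n^{1.8})$. For fixed subspaces, Lemma \ref{lem:product} bounds the expected total dimension of the other blocks by the first term on the right.

Write $L_a$ as the column space of a square complex matrix with rows $\xi_u$, $u\in V_a$. For $a<b$, the block $(a,b)$ has dimension $\dim L_a\dim L_b$ minus the rank of the vectors $\xi_u\otimes\xi_v$, where $uv$ runs over the edges of $G$ between $V_a$ and $V_b$. Place the vectors for different blocks in different direct summands, and apply Lemma \ref{lem:uniform} twice.

The blocks with $a=0$ involve at most $n^{1.9}$ pairs and $O(n^{1.8})$ real parameters. Their total dimension deviates from its mean by $O(n^{1.85}\sqrt{\log n})$, uniformly in the subspaces. The other blocks involve at most $n^2$ pairs and $O(n^{1.5})$ parameters, and the deviation is $O(n^{1.75}\sqrt{\log n})$. In both applications there are at least $n$ parameters, so the failure probability is at most $n^{-n}$. This allows a union bound over the at most $n2^n$ fine partitions.
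\end{proof}

\subsection{Degenerating the kernel}

To an interval $V_a=\{k+1,\dots,l\}$ assign the number $t_a=\lfloor tl/n\rfloor-\lfloor tk/n\rfloor$. These numbers are additive, and $t_a=\tau|V_a|+O(\log n)$. We need a degeneration in which one fairly large block is far from both of its extreme dimensions. This block will make the final inequality strict.

\begin{lemma}\label{lem:degen}
Suppose that $n^{0.99}\le j\le t-n^{0.99}$. There are a fine partition with $O(\sqrt n)$ parts, and integers $0\le j_a\le t_a$ with sum $j$, such that:
\begin{enumerate}[(a)]
\item for all subspaces $Q_a\subseteq\CC^{V_a}$ of codimension $t_a$, there are subspaces $Q_a\subseteq L_a\subseteq\CC^{V_a}$ with $\dim(L_a/Q_a)=j_a$ and $\dim\cA(\bigoplus L_a)\ge\binom{j+1}2$;
\item $\min\{j_0,t_0-j_0\}=\Omega(n^{0.89})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a partition into intervals, together with integers $j_a$, \emph{feasible} if (a) holds. The function $\dim\cA$ is upper semicontinuous and Grassmannians are projective. So, for given $j_a$, the tuples $(Q_a)$ that admit such $L_a$ form a Zariski closed set. Generic real subspaces are Zariski dense, so the partition with one part is feasible by Lemma \ref{lem:onto}.

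Now split a part $V_a$ of a feasible partition into two intervals $V'$ and $V''$. We claim that the new partition is feasible for some splitting $j_a=j'+j''$. Given a tuple of subspaces for the new partition, apply feasibility with $Q_a=Q'\oplus Q''$. Multiply the coordinates in $V''$ by a scalar tending to infinity. This fixes $Q_a$ and preserves $\dim\cA$. The limit of $L_a$ is the direct sum of $L_a\cap\CC^{V'}$ and the projection of $L_a$ to $\CC^{V''}$, and $\dim\cA$ does not drop in the limit. So the closed sets belonging to the finitely many splittings of $j_a$ cover the product of Grassmannians. By irreducibility, one of them is the whole product. This proves the claim.

Put $\eta=n^{-0.01}$. Starting from $V_0=V$, we shrink a distinguished part while keeping $j_0/t_0\in[\eta,1-\eta]$.
\begin{itemize}
\item If $j_0\le t_0/4$, split $V_0$ so that $t',t''\ge t_0/3$. One of the ratios $j'/t'$ and $j''/t''$ is at least $j_0/t_0$, and both are at most $3/4$. Keep the part with the larger ratio.
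\item If $t_0-j_0\le t_0/4$, argue symmetrically.
\item Otherwise, split off a part with $t_0/10\le t''\le t_0/8$. The remaining part has ratio in $[1/8,7/8]$, and we keep it.
\end{itemize}
Each step multiplies $t_0$ by a factor between $1/3$ and $9/10$. Stop as soon as $|V_0|\le n^{0.9}$. Then $t_0=\Omega(n^{0.9})$, which gives (b). Finally, split the $O(\log n)$ discarded intervals into $O(\sqrt n)$ intervals of length at most $\sqrt n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dense}}

Assume the conclusions of Lemmas \ref{lem:ends} and \ref{lem:blocks}, and suppose that $0<j<t$. Apply Lemma \ref{lem:degen} with each $Q_a$ generic, so that it contains no nonzero $t_a$-sparse vector. Since $\tau^2|V_a|=\tau t_a+O(\log n)$, Lemma \ref{lem:one} gives
\[
\psi(L_a)\le\tau j_a-\tau(1-\tau)\min\{j_a,t_a-j_a\}+\sqrt{|V_a|}+O(\log n).
\]
Summing over $a$ and using Lemma \ref{lem:degen}(b), we get
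\[
\sum_a\psi(L_a)\le\tau j-\Omega(n^{0.89}/\log^2n)+O(n^{0.75})\le\tau(j-n^{0.88}).
\]
Since $j\ge n^{0.99}$, Lemmas \ref{lem:degen}(a) and \ref{lem:blocks} now give
\[
\binom{j+1}2\le\frac{(j-n^{0.88})^2}2+n^{1.86}\le\frac{j^2}2-\frac{n^{1.87}}2+n^{1.86}.
\]
This is false for large $n$. \qed

\section{Equality of MLT and GCR}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:count}}

If $\gcr(G)\le3$, then $\mlt(G)=\gcr(G)$ by Theorem \ref{thm:lower}. Also $\mx(G)=\gcr(G)$, because Maxwell's count characterizes independence in dimensions $0$ and $1$.

Suppose instead that $\gcr(G)=d+2\ge4$ and that the $d$-redundant subgraph $R$ is globally $d$-rigid. It has at least $d+2$ vertices, so $\mlt(G)=d+2$ by Theorems \ref{thm:upper} and \ref{thm:lower}. By Theorem \ref{thm:known}(b), $R$ violates Maxwell's count in dimension $d$, and hence in all lower dimensions. So $\mx(G)=d+2$ too. It therefore suffices to prove the last assertion of Theorem \ref{thm:main}. By passing to subsequences, we may assume that one of the following cases holds.

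\emph{Case 1: $np$ converges.} If the limit is $0$, then $G$ is whp a forest. Otherwise, a first moment bound shows that the $k$-core is whp empty for some constant $k$, so $\gcr(G)\le k$. Apply Proposition \ref{prop:sparse} to each of the dimensions $2\le d\le k$.

\emph{Case 2: $\lambda=np\to\infty$ and $p\le(\log n)^{-2}$.} Let $d_*=(\frac12+o(1))\lambda$ be the smaller real root of $dn-\binom{d+1}2=p\binom n2$. Whp $e(G)=p\binom n2+o(n)$, so $G$ has too many edges to be independent in dimension $\lfloor d_*\rfloor-1$. If $G$ were dependent in dimension $d=\lceil d_*\rceil+1$, then Proposition \ref{prop:sparse} would give
\[
e(G)\ge dn(1-e^{-\kappa\lambda})-\tbinom{d+1}2\ge p\tbinom n2+(1-o(1))n .
\]
So whp $\gcr(G)-2$ is one of at most three deterministic values, and Proposition \ref{prop:sparse} applies to each. If $\lambda\ge2\kappa^{-1}\log n$, then $R$ is spanning, so $G$ itself is globally rigid in dimension $\gcr(G)-2$.

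\emph{Case 3: $(\log n)^{-2}\le p\le0.999$.} By Chernoff's inequality, whp $t^*(G)=\tau n+O(\sqrt{\log n})$. Proposition \ref{prop:dense} gives \eqref{eq:dich} for $t=t^*(G)$ and for $t=t^*(G)+1$. So $G$ is independent in dimension $n-t^*(G)-1$ and globally rigid in dimension $n-t^*(G)-2$. In the latter dimension $R=G$, by Theorem \ref{thm:known}(b).

\emph{Case 4: $p\ge0.999$.} If $1-p=o(n^{-3/2})$, then whp the complement has maximum degree $\Delta\le1$. If $1-p=\Omega(n^{-3/2})$, then whp $t^*(G)=(1+o(1))\tau n=\Omega(n^{1/4})$ and
\[
\Delta\le1.1\,\tau^2n+O(\log n)\le t^*(G)/20 .
\]
We conclude as in Case 3, using Theorem \ref{thm:det}. (If $t^*(G)=0$, then $G$ is complete and the claim is clear.)

This proves Theorem \ref{thm:main}. For $p\ge2\kappa^{-1}\log n/n$ we have also shown that, whp, $G$ is globally rigid in dimension $\gcr(G)-2$. It is then globally rigid in all lower dimensions, by Theorem \ref{thm:known}(b,d), and independent in all higher ones. The edge count distinguishes these alternatives, so \eqref{eq:dich} holds for every $d$. This proves Theorem \ref{thm:count}. \qed

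\subsection{Remarks}

Bernstein et al.\ also asked whether the redundant subgraph of Theorem \ref{thm:main} is whp equal to the $(d+1)$-core of $G(n,c/n)$ \cite[Question 2.6]{MLT}. In their experiments equality failed at a small rate that did not decrease with $n$. The answer is no.

\begin{prop}
Fix $d\ge2$ and $c>c_d^*$. With probability bounded away from zero, the $(d+1)$-core of $G(n,c/n)$ contains an edge that is not $d$-redundant.
\end{prop}

\begin{proof}
Call a triangle $T$ \emph{loose} if each of its vertices has exactly $d-1$ further neighbors, and these $3(d-1)$ neighbors are distinct and lie in the $(d+1)$-core of $G-T$. That core whp has linear size, by Theorem \ref{thm:peled} and Lemma \ref{lem:random}(a). So the expected number of loose triangles is bounded away from zero. The number of all triangles has bounded second moment. Hence a loose triangle exists with probability bounded away from zero, and it lies in the core of $G$.

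Consider an equilibrium stress of a generic framework. At each vertex of $T$, equilibrium modulo the span of the $d-1$ outer edges prescribes the ratio of the stresses on the two triangle edges. These three ratios can be varied independently by moving the outer neighbors, so generically their product is not $1$. The stress therefore vanishes on $T$.
\end{proof}

Lemma \ref{lem:product} can be read as a statement about erasures in tensor codes. Pfister, Sprumont and Z\'emor \cite{PSZ} recently proved related capacity results for tensor products of random binary codes and their duals.

\appendix
\section{Zero patterns and uniform concentration}

This appendix proves the two counting statements used in Section \ref{sec:dense}. The \emph{zero pattern} of $\theta$ for polynomials $f_1,\dots,f_N$ records which of them vanish at $\theta$. The first lemma is a sequential version of the bound in \cite{RBG}. The idea of describing a rule by the times at which it must be corrected comes from online learning \cite{BPS}.

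\begin{lemma}\label{lem:rules}
Let $N,D\ge2$ and $\ell\ge1$. A \emph{rule} reads polynomials $f_1,\dots,f_N$ of degree at most $D$ in $\ell$ variables, one at a time, and outputs a bit after each. There is a family of $(ND)^{O(\ell)}$ rules such that, for every input sequence and every $\theta\in\CC^\ell$, some rule in the family outputs the zero pattern of $\theta$. In particular, a fixed sequence has $(ND)^{O(\ell)}$ zero patterns.
\end{lemma}

\begin{proof}
Each rule maintains an irreducible variety $W$, initially $\CC^\ell$. It is specified by a set of at most $\ell$ times $h$, and by positive integers $c_h$ at those times with $\prod c_h\le D^\ell$. At a specified time, it replaces $W$ by the $c_h$-th irreducible component of $W\cap\{f_h=0\}$, if there is one. Components are listed in a fixed order of non-increasing degree. At every time $h$, the rule then reports whether $f_h$ vanishes identically on $W$. The number of rules is at most $(N+1)^\ell D^{2\ell}(\sum_{c\ge1}c^{-2})^\ell$.

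Given the input and $\theta$, make a replacement exactly when $f_h(\theta)=0$ but $f_h$ does not vanish on $W$, and choose a component containing $\theta$. Then every output is correct. Each replacement lowers $\dim W$, so there are at most $\ell$ of them. By B\'ezout's inequality, each multiplies $\deg W$ by at most $D/c_h$. Hence $\prod c_h\le D^\ell$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $|E|\le n^2$. For $e\in E$, let $w_e(\theta)$ be a complex vector whose entries are polynomials of degree at most $2$ in $\theta\in\RR^\ell$. Let $\rho_\theta(F)$ be the rank of $\{w_e(\theta):e\in F\}$. If $F\subseteq E$ is $p$-random, then with probability at least $1-n^{-\ell}$,
\[
\sup_\theta|\rho_\theta(F)-\EE\rho_\theta(F)|=O\bigl(\sqrt{|E|\,\ell\log n}\bigr).
\]
\end{lemma}

\begin{proof}
Order $E$, and let $F'$ be an independent copy of $F$. Let $F_e$ consist of the elements of $F$ before $e$ and the elements of $F'$ after $e$. Put $I_e(\theta)=\rho_\theta(F_e\cup e)-\rho_\theta(F_e)\in\{0,1\}$. Telescoping gives
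\[
\rho_\theta(F)-\rho_\theta(F')=\sum_e(\mathbf 1_{e\in F}-\mathbf 1_{e\in F'})\,I_e(\theta).
\]
Since $I_e(\theta)$ does not depend on whether $e\in F'$, averaging over $F'$ gives
\[
\rho_\theta(F)-\EE\rho_\theta(F)=\EE_{F'}\sum_e(\mathbf 1_{e\in F}-p)\,I_e(\theta).
\]

Fix $F'$. A family of vectors has rank less than $k$ exactly when the squared moduli of its $k\times k$ minors sum to zero. So $I_e(\theta)$ is determined by the zero pattern of at most $2n^2$ polynomials of degree at most $4n^2$. These polynomials depend only on the elements of $F$ before $e$. By Lemma \ref{lem:rules}, there are $n^{O(\ell)}$ martingales, each with $|E|$ increments bounded by $1$, such that for all $F$ and $\theta$ the last sum is the final value of one of them.

By the Azuma--Hoeffding inequality, the expected maximum of their absolute values is $O(\sqrt{|E|\ell\log n})$. Averaging over $F'$ gives the same bound for the expected supremum in the statement. This supremum changes by at most $1$ when one element is added to or removed from $F$. The bounded differences inequality finishes the proof.
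\end{proof}

\end{document}
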